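\documentclass{amsart}
\usepackage[letterpaper, portrait, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb A}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\mcf}{\mathcal F}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\grass}{Gr}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
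\newtheorem{corollary}[definition]{Corollary}

\title{Solvable points on intersections of low degree via universal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a field whose characteristic is neither $2$ nor $3$. G\'omez-Gonz\'ales and Wolfson showed that, once $N$ exceeds an explicit polynomial in the numbers of equations, an intersection of quadrics, cubics and quartics in $\Pb^N$ always has a solvable point, and in general has a dense set of them. We give a short proof of this theorem and of its extension to linear subspaces, with the same bounds. We run Sylvester's obliteration algorithm on the universal family of intersections, where every space that occurs is irreducible. Existence and density then follow from the same induction, whose only outside input is generic flatness.
\end{abstract}

\maketitle

\section{Introduction}

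Let $k$ be a field, and write $k^{\Sol}$ for the compositum of its finite solvable Galois extensions. A point of a $k$-variety $X$ is \emph{solvable} if it lies in $X(k^{\Sol})$. The classical formulas in radicals supply such points on a single hypersurface of degree at most $4$. An intersection of several such hypersurfaces has large degree, and one is led to the following.

\begin{question}\label{q:main}
In how many variables must a system of quadratic, cubic and quartic forms have a solvable zero? When are its solvable zeros dense?
\end{question}

Solvable points on curves of small genus were studied by P\'al \cite{Pal} and by \c{C}iperiani--Wiles \cite{CW}. In high dimension, Wooley \cite{Woo98,Woo16} obtained existence results by refining Brauer's diagonalization argument \cite{Bra}. The same line of work gives density for systems of large rank, by theorems of Bik--Draisma--Snowden \cite{BDS} and, with effective but large constants, of Lampert \cite{Lam}. G\'omez-Gonz\'ales and Wolfson \cite{GW} treated both parts of Question~\ref{q:main}, with much smaller constants for density, using Sylvester's method of obliteration \cite{Syl}.

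In this paper we give a simpler proof of their two main results, \cite[Theorems 1.2 and 1.4]{GW}. The proof also covers perfect fields of characteristic $2$ and $3$.

\begin{theorem}[Solvable points]\label{thm:points}
There is a polynomial $p\in\Qb[m_2,m_3,m_4]$ of total degree $8$, with non-negative coefficients, that has the following property. Suppose that $k$ is perfect or has characteristic different from $2$ and $3$. Let $X\subseteq\Pb^N_k$ be cut out by $m_2$ quadratic, $m_3$ cubic and $m_4$ quartic forms, where $N\geq p(m_2,m_3,m_4)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $X$ has a solvable point;
\item if the forms are general, the solvable points are Zariski dense in $X$.
\end{enumerate}
\end{theorem}

\noindent A statement holds for \emph{general} forms if it holds for every $k^{\Sol}$-point, and so for every $k$-point, of some dense open $k$-subscheme of the affine space of tuples of forms.

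\begin{remark}
Some hypothesis is needed in (b). On a cone over a scheme without solvable points, all solvable points lie in the vertex. See \cite[Remark 1.3]{GW}, where this observation is credited to Alexeev, Savitt and a referee.
\end{remark}

Theorem~\ref{thm:points} is the case $j=0$ of a statement about the scheme $\mcf(j,X)$ of $j$-planes in $X$. Let $q_0(j,m_2,m_3,m_4)$ be the explicit polynomial of total degree $8$ defined in \eqref{eq:q0} below. The bound in \cite[Theorem 1.4]{GW} is $q=q_0+\frac14$; see Appendix~\ref{s:bounds}.

\begin{theorem}[Solvable $j$-planes]\label{thm:planes}
Let $k$ be as above and let $j\in\Nb$. Let $X\subseteq\Pb^N_k$ be cut out by $m_2$ quadratic, $m_3$ cubic and $m_4$ quartic forms, where $N\geq q_0(j,m_2,m_3,m_4)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\mcf(j,X)$ has a solvable point;
\item if the forms are general, the solvable points are Zariski dense in $\mcf(j,X)$.
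\end{enumerate}
\end{theorem}

For forms of a single degree we recover \cite[Corollary 1.5]{GW}.

\begin{corollary}\label{cor:pure}
Let $m\geq1$. Solvable points are dense on the zero locus in $\Pb^N$ of $m$ general forms of degree $2$, $3$ or $4$, provided that $N$ is at least $\frac12(m+1)^2$, $\frac18(m+1)^4$ or $\frac1{128}(m+1)^8$, respectively.
\end{corollary}

Sylvester's method has two steps. To solve one more equation, one finds a line on which the other equations vanish, and solves the new equation on that line. To find a line or a larger subspace, one finds a point and then solves the polar equations at that point. Existence follows quickly from these steps; according to \cite[\S1]{GW}, it can also be deduced from \cite[Lemma 2.1]{Woo98} with the constants of Corollary~\ref{cor:pure}.

The difficulty is density. The argument of \cite{GW} passes dense sets of points through correspondences attached to one general intersection at a time. These correspondences may be reducible, so each of their components must be shown to dominate. This is done with a theorem of Debarre and Manivel \cite{DM} on Fano schemes and with estimates for loci of excess intersection. A further argument, involving a group action on the space of equations, shows that the polar equations remain general.

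We let the equations vary throughout. The correspondences are then vector bundles over flag varieties, so they are irreducible. The polar system of the universal system is again the universal system, so there is no generality to keep track of. It remains to carry density \emph{in the fibers} through the induction, and for this we use a class of morphisms that is closed under composition (Definition~\ref{def:solvable}). We pass to a general intersection only once, at the end.

The two geometric steps and the numerical recursion are not new. They are Sylvester's, in the form given by Sutherland \cite{Sut}, Heberle--Sutherland \cite{HS} and \cite{GW}. The incidence variety we use is the standard one \cite[\S2]{DM}, and Proposition~\ref{prop:polar} is a version in families of the linear model of \cite[\S4.3]{GW}. Pointed lines in generic families play a similar role in Cheng's work on unirationality \cite{Che}. The idea of measuring solvability on maps, compatibly with composition, is familiar from resolvent degree \cite{FW}. Our contribution is to arrange the induction around Definition~\ref{def:solvable}, so that it proves density along with existence.

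\subsection*{Statement on AI Use}
This paper was written by an AI system.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Throughout, $K$ is a field, of any characteristic, over which every polynomial in one variable of degree at most $4$ splits. Such a field is infinite. From now on a \emph{variety} is an integral separated scheme of finite type over $K$. We regard $E(K)$ as a subset of the variety $E$.

A \emph{type} is a vector $\bm=(m_1,m_2,m_3,m_4)\in\Nb^4$, and $\be_1,\dots,\be_4$ are the unit vectors. A \emph{system of type $\bm$} on $\Pb^N$ is a tuple $\bff$ consisting of $m_d$ forms of degree $d$ in $z_0,\dots,z_N$ for each $d$. Zero forms are allowed. These systems are the points of an affine space $\Ab_N(\bm)$, and $X_\bff\subseteq\Pb^N$ denotes the zero scheme of $\bff$.

\subsection{Combinatorics}
For a type $\bm$, set
\[
\bm^1\coloneqq(m_1+m_2+m_3+m_4,\ m_2+m_3+m_4,\ m_3+m_4,\ m_4).
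\]
This is the type obtained on replacing each form of degree $d$ by forms of degrees $1,\dots,d$. Put $\bm^0\coloneqq\bm$ and $\bm^{j+1}\coloneqq(\bm^j)^1$, so that $\bm\leq\bm^j$ entrywise.

\begin{definition}\label{def:b}
Set $b(\mathbf 0)\coloneqq0$. If $m_d$ is the last non-zero entry of $\bm$, set
\[
b(\bm)\coloneqq b\big((\bm-\be_d)^1\big)+1.
\]
\end{definition}

The recursion terminates, because each step lowers $(m_4,m_3,m_2,m_1)$ lexicographically.

\begin{lemma}\label{lem:b}
For all $a,m_1,m_2,m_3\in\Nb$, we have $b(a,0,0,0)=a$ and
\begin{align*}
b(m_1,a,0,0)&=a+b\big(m_1+\tbinom a2,\ 0,\ 0,\ 0\big),\\
b(m_1,m_2,a,0)&=a+b\big(m_1+am_2+2\tbinom{a+1}3,\ m_2+\tbinom a2,\ 0,\ 0\big),\\
b(m_1,m_2,m_3,a)&=a+b\big(m_1+am_2+\tbinom{a+1}2m_3+3\tbinom{a+2}4,\ m_2+am_3+2\tbinom{a+1}3,\ m_3+\tbinom a2,\ 0\big).
\end{align*}
In particular, $b$ is given by a polynomial and is non-decreasing in each entry.
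\end{lemma}
\begin{proof}
Each formula is trivial for $a=0$. For $a\geq1$, apply Definition~\ref{def:b} once and then the formula for $a-1$. The result simplifies to the stated one by Pascal's rule and the identities
\[
(a-1)a+2\tbinom a3=2\tbinom{a+1}3,\qquad (a-1)\tbinom{a+1}2+3\tbinom{a+1}4=3\tbinom{a+2}4.\qedhere
\]
\end{proof}

For $\bm=(0,m_2,m_3,m_4)$ we define $q_0(j,m_2,m_3,m_4)\coloneqq j+b(\bm^j)$. Computing $\bm^j$ by induction on $j$ gives
\begin{equation}\label{eq:q0}
q_0=j+b\Big(jm_2+\tbinom{j+1}2m_3+\tbinom{j+2}3m_4,\ \ m_2+jm_3+\tbinom{j+1}2m_4,\ \ m_3+jm_4,\ \ m_4\Big).
\end{equation}
The arguments of $b$ have degrees $(4,3,2,1)$ in $j,m_2,m_3,m_4$. The displayed formulas of Lemma~\ref{lem:b}, read from the bottom up, give arguments of degrees at most $(4,3,2)$, then $(6,4)$, then $8$. The coefficient of $m_4^8$ is $2^{-7}$. So $q_0$ has total degree $8$, as does its restriction to $j=0$.

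\subsection{Rational points in fibrations}
We use generic flatness in the following form. \emph{If $\varphi\colon E\to S$ is a dominant morphism of varieties, then there is a dense open $U\subseteq S$ such that $\varphi^{-1}(U)\to U$ is an open map, and every irreducible component of each of its fibers has dimension $\dim E-\dim S$.} See \cite[6.9.1 and 2.4.6]{EGA} and \cite[Corollary III.9.6]{Har}.

\begin{definition}\label{def:solvable}
A morphism of varieties $\pi\colon E\to S$ is \emph{solvable} if:
\begin{enumerate}
\item[(E)] $\pi$ is surjective, and so is $E(K)\to S(K)$;
\item[(D)] there is a non-empty open $V\subseteq E$ such that, for every $s\in S(K)$, the $K$-points of $V\cap\pi^{-1}(s)$ are dense in it.
\end{enumerate}
We call such a $V$ a \emph{witness} for $\pi$. The set $V\cap\pi^{-1}(s)$ is allowed to be empty.
\end{definition}

Equivalently, a non-empty open $V$ is a witness when
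\begin{equation}\label{eq:lift}
\text{for every open }W\subseteq V,\text{ each $K$-point of }\pi(W)\text{ lifts to a $K$-point of }W.
\end{equation}
A non-empty open subset of a witness is again a witness. If $\pi$ is solvable then so is $\pi\times\id_{\Ab^n}$, since it has the same fibers over $K$-points.

\begin{lemma}\label{lem:compose}
Let $E\xrightarrow{\varphi}E'\xrightarrow{\psi}S$ be morphisms of varieties, with $\varphi$ surjective.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ and $\psi$ are solvable, then so is $\psi\varphi$.
\item If $\psi\varphi$ is solvable, then so is $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (E) is clear in both cases. We check \eqref{eq:lift}.

(a) Let $V$ and $V'$ be witnesses for $\varphi$ and $\psi$. Since $E$ is irreducible, generic flatness lets us shrink $V$ so that $\varphi|_V$ is open and $\varphi(V)\subseteq V'$. If $W\subseteq V$ is open, then $\varphi(W)$ is open in $V'$. So a $K$-point of $\psi\varphi(W)$ lifts to a $K$-point of $\varphi(W)$, which lifts in turn to a $K$-point of $W$.

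(b) Let $V$ be a witness for $\psi\varphi$, shrunk so that $\varphi|_V$ is open. We claim that $\varphi(V)$ is a witness for $\psi$. If $W'\subseteq\varphi(V)$ is open, then $W\coloneqq V\cap\varphi^{-1}(W')$ maps onto $W'$. So a $K$-point of $\psi(W')=\psi\varphi(W)$ lifts to a $K$-point of $W$, whose image is a $K$-point of $W'$.
\end{proof}

\begin{lemma}\label{lem:general}
If $\pi\colon E\to S$ is solvable, then there is a dense open $U\subseteq S$ such that $K$-points are dense in $\pi^{-1}(s)$ for every $s\in U(K)$.
\end{lemma}
\begin{proof}
Let $V$ be a witness. Each irreducible component of $E\setminus V$ has dimension less than $\dim E$. Apply generic flatness to $E$ and to the components that dominate $S$, and remove from $S$ the closures of the images of the other components. We obtain a dense open $U$ over which each component of $\pi^{-1}(s)$ has dimension $\dim E-\dim S$, while $\pi^{-1}(s)\setminus V$ is empty or of smaller dimension. Hence $V\cap\pi^{-1}(s)$ is dense in $\pi^{-1}(s)$, and (D) finishes the proof.
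\end{proof}

\section{Geometric constructions}\label{s:geom}

\subsection{Incidence varieties}
For $0\leq j\leq N$, let $\grass(j,N)$ be the Grassmannian of $j$-planes in $\Pb^N$, and set
\begin{align*}
I_j(N,\bm)&\coloneqq\{(\bff,\Lambda)\in\Ab_N(\bm)\times\grass(j,N)\mid\Lambda\subseteq X_\bff\},\\
J_j(N,\bm)&\coloneqq\{(\bff,\Lambda,x)\in I_j(N,\bm)\times\Pb^N\mid x\in\Lambda\}.
\end{align*}
Restriction of forms to a $j$-plane is a linear surjection. So $I_j$ is the kernel of a surjection of vector bundles on $\grass(j,N)$, and is itself a vector bundle. Also $J_j$ is a $\Pb^j$-bundle over $I_j$. Thus both are varieties. We use the projections
\[
\pi_j(N,\bm)\colon I_j\to\Ab_N(\bm),\quad(\bff,\Lambda)\mapsto\bff,
\qquad\text{and}\qquad
\rho_j(N,\bm)\colon J_j\to I_0,\quad(\bff,\Lambda,x)\mapsto(\bff,x).
\]
The fiber of $\pi_j$ over $\bff$ is $\mcf(j,X_\bff)$, so our goal is to show that $\pi_j$ is solvable.

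\subsection{Polars}
The planes in $X_\bff$ through a given point are governed by the polars of $\bff$ at that point. As $\bff$ varies, the polars are arbitrary.

\begin{prop}\label{prop:polar}
Let $1\leq j\leq N$. Over the open subset of $I_0(N,\bm)$ where a given coordinate of $x$ is non-zero, $\rho_j(N,\bm)$ is isomorphic to $\id_{\Ab^N}\times\pi_{j-1}(N-1,\bm^1)$. In particular, if $\pi_{j-1}(N-1,\bm^1)$ is solvable, then so is $\rho_j(N,\bm)$.
\end{prop}
\begin{proof}
By symmetry, take the coordinate to be $z_0$, and write $x=(1:a)$ with $a\in\Ab^N$. Let $y=(y_1,\dots,y_N)$ be coordinates on the hyperplane $\{z_0=0\}\cong\Pb^{N-1}$. For a form $f$ of degree $d$, expand
\begin{equation}\label{eq:taylor}
f(t,\,ta+y)=g_0t^d+g_1(y)t^{d-1}+\dots+g_d(y),
\end{equation}
where $g_i$ is a form of degree $i$. The substitution is invertible over $K[a]$, so $(a,f)\mapsto(a,g_0,\dots,g_d)$ is an isomorphism of affine spaces. The condition $f(x)=0$ reads $g_0=0$. Expand every form of $\bff$ in this way, and collect the $g_i$ with $i\geq1$ into a system $\bg$ of type $\bm^1$. Then $(\bff,x)\mapsto(a,\bg)$ identifies our open subset of $I_0$ with $\Ab^N\times\Ab_{N-1}(\bm^1)$.

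A $j$-plane $\Lambda$ through $x$ is the span of $x$ and the $(j-1)$-plane $\Pi=\Lambda\cap\{z_0=0\}$. Its points are the $(t:ta+y)$ with $y$ in the cone over $\Pi$. By \eqref{eq:taylor}, $\Lambda\subseteq X_\bff$ if and only if $\Pi\subseteq X_\bg$. So $(\bff,\Lambda,x)\mapsto(a,\bg,\Pi)$ is the required isomorphism.

For the last claim, (E) can be checked on an open cover of $I_0$, and a witness over one member of the cover is a witness for $\rho_j$.
\end{proof}

\section{Solvable \texorpdfstring{$j$}{j}-planes via universal families}\label{s:solvable}

\subsection{Obliteration lemmas}
Each of Sylvester's two steps is now an application of Lemma~\ref{lem:compose}.

\begin{lemma}[Planes from points]\label{lem:planes}
Let $1\leq j\leq N$. If $\pi_0(N,\bm)$ and $\pi_{j-1}(N-1,\bm^1)$ are solvable, then so is $\pi_j(N,\bm)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:polar} and Lemma~\ref{lem:compose}(a), the map $\pi_0\rho_j\colon J_j\to\Ab_N(\bm)$ is solvable. It is also the composite of the surjection $J_j\to I_j$ with $\pi_j$. Apply Lemma~\ref{lem:compose}(b).
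\end{proof}

\begin{lemma}[Points from lines]\label{lem:points}
Let $N\geq1$ and $1\leq d\leq4$. If $\pi_0(N,\bm)$ and $\pi_0(N-1,\bm^1)$ are solvable, then so is $\pi_0(N,\bm+\be_d)$.
\end{lemma}
\begin{proof}
Let $H\coloneqq\Ab_N(\be_d)$ be the space of forms of degree $d$, so that $\Ab_N(\bm+\be_d)=\Ab_N(\bm)\times H$. Set
\[
E\coloneqq\{(\bff,\ell,x,h)\in J_1(N,\bm)\times H\mid h(x)=0\}.
\]
This is a vector bundle over $J_1(N,\bm)$, hence a variety. Let $\alpha$ forget $x$ and let $\beta$ forget $\ell$. We obtain a commutative square
\[
\begin{tikzcd}[column sep=large]
E \arrow[r,"\alpha"] \arrow[d,"\beta"'] & I_1(N,\bm)\times H \arrow[d,"\pi_1\times\id"]\\
I_0(N,\bm+\be_d) \arrow[r,"\pi_0"'] & \Ab_N(\bm)\times H.
\end{tikzcd}
\]
The fiber of $\alpha$ over $(\bff,\ell,h)$ is the zero locus of the binary form $h|_\ell$, which is never empty. Over a $K$-point it is either $\Pb^1_K$ or, since $d\leq4$, a finite set of $K$-points. So $\alpha$ is solvable, with witness $E$.

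The map $\pi_1\times\id$ is solvable by Lemma~\ref{lem:planes}. Hence the diagonal of the square is solvable by Lemma~\ref{lem:compose}(a). Finally, $\beta$ is a base change of $\rho_1(N,\bm)$, so it is surjective by Proposition~\ref{prop:polar}. By Lemma~\ref{lem:compose}(b), the bottom map is solvable.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:universal}
If $N\geq j+b(\bm^j)$, then $\pi_j(N,\bm)$ is solvable.
\end{theorem}
\begin{proof}
First let $j=0$, and induct on $b(\bm)$. For $\bm=\mathbf0$ the map is $\Pb^N\to\spec K$, which is solvable because $K$ is infinite. Otherwise write $\bm=\bn+\be_d$, where $m_d$ is the last non-zero entry of $\bm$. Since $b$ is non-decreasing,
\[
b(\bn)\leq b(\bn^1)=b(\bm)-1\leq N-1.
\]
So $\pi_0(N,\bn)$ and $\pi_0(N-1,\bn^1)$ are solvable by induction, and Lemma~\ref{lem:points} applies.

Now induct on $j$. For $j\geq1$ we have $N\geq b(\bm^j)\geq b(\bm)$ and $N-1\geq(j-1)+b\big((\bm^1)^{j-1}\big)$. So $\pi_0(N,\bm)$ and $\pi_{j-1}(N-1,\bm^1)$ are solvable, and Lemma~\ref{lem:planes} applies.
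\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Take $K=k^{\Sol}$. By the hypothesis on $k$, an irreducible polynomial over $K$ of degree at most $4$ is separable. Its Galois group lies in $S_4$ and so is solvable, which forces the polynomial to be linear. Thus $K$ is as in Section~\ref{s:prelim}.

Let $\bm=(0,m_2,m_3,m_4)$. By Theorem~\ref{thm:universal}, $\pi_j(N,\bm)$ is solvable, and its fiber over $\bff$ is $\mcf(j,X_\bff)$. Condition (E) is part (a). Lemma~\ref{lem:general} gives part (b) for all $K$-points of a dense open $U\subseteq\Ab_N(\bm)$. To obtain an open set defined over $k$, choose a non-zero polynomial vanishing outside $U$, and replace $U$ by the locus where the product of its finitely many Galois conjugates is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Take $j=0$ in Theorem~\ref{thm:planes}, and let $p$ be $q_0(0,m_2,m_3,m_4)$ with each coefficient replaced by its absolute value. (The expansion in \cite[Appendix A]{GW} shows that this changes nothing.)
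\end{proof}

\appendix

\section{Select bounds}\label{s:bounds}

This appendix compares our numbers with those of \cite{GW}. It is not used in the proofs above.

\subsection*{The polynomial $q$}
By Lemma~\ref{lem:b}, we have $b(\bm)=m_1+b(0,m_2,m_3,m_4)$ and $b(0,a,0,0)=\binom{a+1}2$. Moreover,
\[
a+2\tbinom{a+1}3=\tfrac13a(a^2+2)\qquad\text{and}\qquad a+3\tbinom{a+2}4=\tfrac18a(a+3)(a^2-a+2).
\]
So the last two formulas of Lemma~\ref{lem:b} are the formulas for removing cubics and quartics in \cite[\S5.4]{GW}. The polynomial $q$ is defined there by composing them as in \eqref{eq:q0} and then bounding the cost of $a$ quadrics by
\[
\left(\tfrac{a+1}2\right)^2+\left(\tfrac a2\right)^2=\tbinom{a+1}2+\tfrac14.
\]
Hence $q=q_0+\frac14$.

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Lemma~\ref{lem:b} gives
\begin{align*}
2\,b(m\be_2)&=m^2+m,\\
24\,b(m\be_3)&=3m^4+2m^3+9m^2+10m,\\
1152\,b(m\be_4)&=9m^8+12m^7+34m^6+24m^5+169m^4+108m^3+364m^2+432m.
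\end{align*}
The first two are bounded coefficientwise by $(m+1)^2$ and $3(m+1)^4$. Subtracting the third from $9(m+1)^8$ leaves a polynomial whose only negative terms are $-112m^2-360m$. For $m\geq1$ these are outweighed by its term $480m^5$.
\end{proof}

\subsection*{Quadrics in pairs}
The tables in \cite[Appendix A]{GW} are slightly sharper than $q$, because quadrics are removed there two at a time. The same saving is available here. Define $b'$ as in Definition~\ref{def:b}, except that
\[
b'(\bm)\coloneqq b'\big((\bm-2\be_2)^2\big)+2\qquad\text{when }\bm=(m_1,m_2,0,0)\text{ with }m_2\geq2.
\]
By induction $b'(m_1,a,0,0)=m_1+\lceil a^2/2\rceil$. The last two formulas of Lemma~\ref{lem:b} hold for $b'$ with the same proof, so $b'$ is non-decreasing. The tabulated bounds are the numbers $j+b'(\bm^j)$.

\begin{prop}
Theorem~\ref{thm:universal} holds with $b'$ in place of $b$.
\end{prop}
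\begin{proof}
The only new step is for $j=0$ and $\bm=\bn+2\be_2$ with $m_3=m_4=0$. Here $b'(\bn)\leq b'(\bn^1)\leq b'(\bn^2)=b'(\bm)-2$, so $\pi_0(N-i,\bn^i)$ is solvable for $i=0,1,2$ by induction. By Lemma~\ref{lem:planes} and Proposition~\ref{prop:polar}, both $\pi_2(N,\bn)$ and $\rho_2(N,\bn)$ are solvable.

Repeat the proof of Lemma~\ref{lem:points} with $J_2$ and $I_2$ in place of $J_1$ and $I_1$, and with $h$ a pair of quadratic forms. We need only check that $\alpha$ is solvable. Its fibers are the zero loci of two quadratic forms on a plane, so they are non-empty. Over a $K$-point, a finite fiber has degree $4$ and therefore consists of $K$-points. An infinite fiber contains a line or conic defined over $K$, and therefore a $K$-point. Since $\alpha$ is proper, its fibers are finite over a non-empty open set, and the preimage of that set is a witness.
\end{proof}

\end{document}
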